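\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsfonts, mathrsfs, url, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title[Inhomogeneous Khintchine--Groshev in two variables]{A short proof of the non-monotonic inhomogeneous Khintchine--Groshev theorem in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim proved that the inhomogeneous Khintchine--Groshev theorem for one linear form in two variables needs no monotonicity assumption. We give a short, self-contained proof, based on pairwise independence and an elementary inequality for unions of arcs. It uses no overlap estimates and no rational approximation of the inhomogeneous parameter, and it applies equally to arbitrary moving targets. We also deduce Kim's theorem on rational parameters from the homogeneous case by a change of variables.
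\end{abstract}

\maketitle

\section{Introduction}
Let $\psi:\N\to\R_{\geq0}$ be monotonic, and write $\|\cdot\|$ for the distance to the nearest integer. By Khintchine's theorem \cite{Khi24}, the inequality $\|qx\|<\psi(q)$ has infinitely many solutions $q\in\N$ for almost every $x$ if $\sum\psi(q)$ diverges, and for almost no $x$ otherwise. Groshev \cite{Gro38} found the analogue for systems of linear forms, and the inhomogeneous versions go back to Sz\"usz \cite{Szu58} and Schmidt \cite{Sch64}. This note concerns the removal of monotonicity from the inhomogeneous statement.

\subsection{Inhomogeneous Khintchine--Groshev theorem}
We use $|\cdot|$ both for the maximum norm and for Lebesgue measure. Given $\psi:\N\to\R_{\geq0}$ and $\by\in\R^m$, let $\mathscr A^{\by}_{n,m}(\psi)$ consist of the $n\times m$ matrices $\bx\in[0,1)^{nm}$ for which
$$|\bq\bx-\bp-\by|<\psi(|\bq|)$$
has infinitely many solutions in row vectors $\bq\in\Z^n\setminus\{\mathbf 0\}$, $\bp\in\Z^m$. For monotonic $\psi$, the inhomogeneous Khintchine--Groshev theorem asserts that
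\begin{equation}\label{KG}
|\mathscr A^{\by}_{n,m}(\psi)|=
\begin{cases}
0&\text{if }\ \sum_{q\geq1}q^{n-1}\psi(q)^m<\infty,\\
1&\text{if }\ \sum_{q\geq1}q^{n-1}\psi(q)^m=\infty.
\end{cases}
\end{equation}

For arbitrary $\psi$, this fails when $nm=1$ \cite{DS41,Ram17}. It holds when $nm\geq2$ and $\by=\mathbf 0$, by work completed by Beresnevich and Velani \cite{BV10}. Allen and Ram\'irez \cite{AR23} obtained it for all $\by$ when $nm\geq3$, and conjectured the same for $nm=2$. For $(n,m)=(2,1)$, Hauke \cite{Hau25} treated the non-Liouville irrational parameters, and Kim \cite[Theorem 1]{Kim24} then treated all real parameters. Our main purpose is to give a simpler proof of Kim's theorem. The argument lets the parameter depend on $\bq$ at no extra cost.

\begin{theorem}\label{thm1}
Let $\psi:\N\to\R_{\geq0}$, and let $y_\bq\in\R$ be arbitrary for $\bq\in\Z^2\setminus\{\mathbf 0\}$. The set of $\bx\in[0,1)^2$ such that
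\begin{equation}\label{main}
\|\bq\bx-y_\bq\|<\psi(|\bq|)
\end{equation}
for infinitely many $\bq$ has measure $0$ if $\sum q\psi(q)<\infty$, and measure $1$ if $\sum q\psi(q)=\infty$. In particular, \eqref{KG} holds for $(n,m)=(2,1)$, every $\psi$ and every $y\in\R$.
\end{theorem}

We also give a brief derivation of Kim's second result \cite[Theorem 2]{Kim24} from the classical homogeneous theory.

\begin{theorem}[Kim]\label{thm2}
If $nm\geq2$ and $\by\in\mathbb Q^m$, then \eqref{KG} holds for every $\psi:\N\to\R_{\geq0}$.
\end{theorem}

\subsection{Strategy of proofs}
The events \eqref{main} attached to two non-parallel vectors are independent, so the difficulty lies with parallel vectors. Kim, building on \cite{Hau25}, handles them in three stages. First, the events are thinned by a coprimality condition defined through Dirichlet approximations to $y$. Next, a separation lemma, an overlap estimate and bounds for divisor sums show that the thinned events are quasi-independent on average. Finally, a sieve estimate for their distribution in small balls, with an argument from \cite{AR23}, upgrades positive measure to full measure.

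We need none of these stages. For each primitive vector $\bv$, we merge the events attached to certain multiples $d\bv$ into a single event. The merged events are pairwise independent, so full measure follows as soon as the sum of their measures diverges. Each of these measures is that of a union of arcs in the circle. Lemma \ref{union} shows, by induction on primes, that the multiple $d\bv$ may be counted in this union with weight $\varphi(d)/d$, where $\varphi$ is Euler's function, \emph{wherever the targets are placed}. Lemma \ref{count} shows that the weights of the vectors of norm $q$ add up to at least $q/30$. Theorem \ref{thm1} follows directly.

For Theorem \ref{thm2}, we observe that finitely many affine maps suffice to turn all primitive homogeneous approximations into approximations with a given rational parameter.

\subsection*{Remarks}
The independence of non-parallel vectors is classical \cite[Chapter 1]{Spr79}, and grouping vectors by direction is also a known device; see \cite{Spr79,Ram22,Ram24}. The truncation of $\psi$ in the proof of Theorem \ref{thm1} is as in \cite{Kim24}, and the last step in the proof of Theorem \ref{thm2} is the invariance argument of \cite[Theorem 6]{Kim24}.

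Lemma \ref{union} is a continuous relative of a theorem of Rogers \cite[p.~242]{HR66}, which says that a union of residue classes with prescribed moduli has least density when all the residues are zero. Its proof adapts the familiar comparison of the union and the intersection of fibres, used for Rogers's theorem and for the Sauer--Shelah lemma. Hesseling and Ram\'irez \cite{HeR26} have already applied a different real-variable form of Rogers's theorem, for intervals of a common length, to construct inhomogeneous Duffin--Schaeffer examples. Our contribution is the form of the inequality given here and its use in place of overlap estimates.

Theorem \ref{thm1} contains the case $(n,m)=(2,1)$ of the moving target conjecture \cite[Conjecture 2]{AR23}. This case is listed as open in \cite{Kim24}, and we know of no earlier proof. For $(n,m)=(1,2)$ and an arbitrary fixed parameter, \eqref{KG} was proved by Kim \cite{Kim26} for polynomially decaying $\psi$, and by Allen, Hauke-Treuer and Ram\'irez \cite{AHR26} in general. We neither use nor reprove those results.

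\section{Preliminaries}
We identify $[0,1)$ with $\T=\R/\Z$. An \emph{arc} is the image in $\T$ of an open interval of length at most $1$, possibly empty. The following two facts are standard.

\begin{lemma}\label{indep}
If $\bv,\bw\in\Z^2$ are linearly independent and $E,F\subseteq\T$ are Borel sets, then
$$|\{\bx\in\T^2:\bv\bx\in E,\ \bw\bx\in F\}|=|E|\,|F|.$$
In particular, $|\{\bx\in\T^2:\bv\bx\in E\}|=|E|$ for every nonzero $\bv\in\Z^2$.
\end{lemma}
\begin{proof}
The map $\bx\mapsto(\bv\bx,\bw\bx)$ is a continuous surjective endomorphism of $\T^2$, so it preserves Haar measure.
\end{proof}

\begin{lemma}[Erd\H{o}s--R\'enyi \cite{ER59}]\label{BC}
If $B_1,B_2,\dots\subseteq\T^2$ are pairwise independent and $\sum|B_i|=\infty$, then almost every point lies in infinitely many $B_i$.
\end{lemma}
\begin{proof}
The function $\sum_{i\leq N}\mathbf 1_{B_i}$ has mean $\mu_N\to\infty$ and variance at most $\mu_N$. By Chebyshev's inequality, it exceeds $\mu_N/2$ outside a set of measure at most $4/\mu_N$. Let $N\to\infty$.
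\end{proof}

\section{Proof of Theorem \ref{thm1}}
In this section the letter $p$ always denotes a prime.

\subsection{A lower bound for unions}
The next lemma is the heart of the proof. It makes no assumption on the positions of the arcs.

\begin{lemma}\label{union}
Let $L\in\N$ be squarefree, and for each $d\mid L$ let $J_d$ be an arc with $|J_d|\leq1/L$. Then the set $E=\bigcup_{d\mid L}\{t\in\T:dt\in J_d\}$ satisfies
$$|E|\geq\sum_{d\mid L}\frac{\varphi(d)}{d}\,|J_d|.$$
\end{lemma}
\begin{proof}
We use induction on the number of prime factors of $L$. If $L=1$, then $E=J_1$. Otherwise write $L=pM$ and put
$$U=\bigcup_{d\mid M}\{s\in\T:ds\in pJ_d\},\qquad V=\bigcup_{d\mid M}\{s\in\T:ds\in J_{pd}\}.$$
Here $pJ_d=\{pu:u\in J_d\}$ is an arc of length $p|J_d|\leq1/M$, so the induction hypothesis applies to both $U$ and $V$.

For $s\in\T$, let $N(s)$ be the number of $t\in E$ with $pt=s$. Then $\int_\T N=p|E|$, and we have two observations.
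\begin{itemize}
\item If $s\in V$, then $N(s)=p$. Indeed, if $ds\in J_{pd}$, then all $p$ solutions of $pt=s$ satisfy $pdt\in J_{pd}$.
\item If $s\in U$, then $N(s)\geq1$. Indeed, let $ds=pu$ with $d\mid M$ and $u\in J_d$. Since $p\nmid d$, there are integers $\alpha,\beta$ with $\alpha p+\beta d=1$. The point $t=\alpha s+\beta u$ satisfies $pt=s$ and $dt=u\in J_d$.
\end{itemize}
Hence $N\geq\mathbf 1_U+(p-1)\mathbf 1_V$. Integrating and using the induction hypothesis, we get
$$|E|\geq\frac1p|U|+\Bigl(1-\frac1p\Bigr)|V|
\geq\sum_{d\mid M}\frac{\varphi(d)}{d}|J_d|+\sum_{d\mid M}\frac{\varphi(pd)}{pd}|J_{pd}|,$$
which is the required sum over the divisors of $L$.
\end{proof}

\subsection{Summing over directions}
Let $p_1<p_2<\cdots$ be the primes. For real $z\geq1$, let $L(z)$ be the largest of the numbers $1,\ p_1,\ p_1p_2,\ \dots$ not exceeding $z$. Thus $L(z)$ is squarefree, and $L(z)\mid L(z')$ whenever $z\leq z'$.

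\begin{lemma}\label{count}
For every $q\in\N$,
$$S(q):=\sum_{\substack{dk=q\\ d\mid L(k)}}\varphi(k)\,\frac{\varphi(d)}{d}\geq\frac q{30}.$$
\end{lemma}
\begin{proof}
Write $P=L(\sqrt q)=p_1\cdots p_{j-1}$, where $j\geq1$. If $d\mid\gcd(q,P)$, then $k=q/d\geq\sqrt q$, so $d\mid L(k)$. Moreover $\varphi(k)\geq\varphi(q)/d$, because $\varphi(k)/k\geq\varphi(q)/q$. Therefore
$$\frac{S(q)}q\geq\frac{\varphi(q)}q\sum_{d\mid\gcd(q,P)}\frac{\varphi(d)}{d^2}
=\prod_{\substack{p\mid q\\ p\mid P}}\Bigl(1-\frac1p\Bigr)\Bigl(1+\frac{p-1}{p^2}\Bigr)\cdot\prod_{\substack{p\mid q\\ p\nmid P}}\Bigl(1-\frac1p\Bigr).$$
In the first product, the factor at $p$ is $1-2p^{-2}+p^{-3}\geq(1-p^{-2})^2$. So this product is at least $\prod_{r=2}^\infty(1-r^{-2})^2=1/4$.

The primes in the second product are at least $p_j\geq j+1$. There are fewer than $2j$ of them, since $q<(p_1\cdots p_j)^2\leq p_j^{2j}$ by the maximality of $P$. So this product is at least $(1+1/j)^{-2j}\geq e^{-2}$. Finally, $4e^2<30$.
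\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
There are $8q$ vectors $\bq$ of norm $q$, and by Lemma \ref{indep} each of them satisfies \eqref{main} on a set of measure at most $2\psi(q)$. The first Borel--Cantelli lemma gives the convergence case.

Suppose that $\sum q\psi(q)=\infty$. Then $\sum\min\{q\psi(q),1/2\}=\infty$ as well, so after decreasing $\psi$ we may assume that $\psi(q)\leq1/(2q)$ for all $q$.

Consider the vectors $\bv=(k,a)$ with $1\leq a\leq k$ and $\gcd(a,k)=1$. There are $\varphi(k)$ of them for each $k\in\N$, no two are parallel, and $|d\bv|=dk$ for $d\in\N$. Define
$$E_\bv=\bigcup_{d\mid L(k)}\{t\in\T:\|dt-y_{d\bv}\|<\psi(dk)\},\qquad B_\bv=\{\bx\in\T^2:\bv\bx\in E_\bv\}.$$
By Lemma \ref{indep}, the sets $B_\bv$ are pairwise independent and $|B_\bv|=|E_\bv|$. The arc with centre $y_{d\bv}$ and radius $\psi(dk)$ has length $2\psi(dk)\leq1/k\leq1/L(k)$, so Lemma \ref{union} applies to $E_\bv$. Together with Lemma \ref{count}, it gives
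$$\sum_\bv|B_\bv|\geq\sum_{k\geq1}\varphi(k)\sum_{d\mid L(k)}\frac{\varphi(d)}d\,2\psi(dk)
=2\sum_{q\geq1}S(q)\psi(q)\geq\frac1{15}\sum_{q\geq1}q\psi(q)=\infty.$$
By Lemma \ref{BC}, almost every $\bx$ lies in $B_\bv$ for infinitely many $\bv$. Each such $\bv$ provides a solution $\bq=d\bv$ of \eqref{main}, and these solutions are distinct because no two are parallel.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
This section is independent of the previous one. It relies on the homogeneous theorem in the following form.

\begin{theorem*}[Gallagher \cite{Gal65} for $n=1$; Beresnevich--Velani \cite{BV10}]
Let $nm\geq2$, and let $\psi:\N\to\R_{\geq0}$ satisfy $\sum q^{n-1}\psi(q)^m=\infty$. Then for almost every $\bx\in[0,1)^{nm}$ there are infinitely many $(\bq,\bp)\in(\Z^n\setminus\{\mathbf 0\})\times\Z^m$ with
$$|\bq\bx-\bp|<\psi(|\bq|)\quad\text{and}\quad\gcd(\bq,\bp)=1,$$
the greatest common divisor being taken over all $n+m$ coordinates.
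\end{theorem*}

\begin{proof}[Proof of Theorem \ref{thm2}]
There are $O(q^{n-1})$ vectors of norm $q$, each contributing a set of measure at most $(2\psi(q))^m$. So the convergence case again follows from the first Borel--Cantelli lemma.

Suppose that the series diverges, and write $\by=\ba/b$ with $\ba\in\Z^m$ and $b\in\N$. Choose positive numbers $\varepsilon(q)$ tending to $0$ so slowly that the series still diverges for $\psi_0(q)=\varepsilon(q)\psi(q)$. Let $F$ be the set of real $n\times m$ matrices $\bx$ such that, for some $C\in\N$,
$$|\bq\bx-\bp-\by|<C\psi_0(|\bq|)$$
is solvable in $\bp\in\Z^m$ for infinitely many $\bq\in\Z^n\setminus\{\mathbf 0\}$. This is a $\Z^{nm}$-periodic Borel set, and $F\cap[0,1)^{nm}\subseteq\mathscr A^{\by}_{n,m}(\psi)$ because $\varepsilon(q)\to0$. It suffices to show that $F$ has full measure.

\textit{Step 1. Positive measure.} Let $\mathcal R$ be a finite set of integer matrix pairs $(G,H)\in\Z^{m\times m}\times\Z^{n\times m}$ meeting every residue class modulo $b$. By adding a large multiple of $bI$ to $G$, we arrange that $\det G\neq0$ for each pair. If $\gcd(\bq,\bp)=1$, then every coordinate of $\ba$ is an integer combination of the coordinates of $\bp$ and $\bq$. Hence $\bp G+\bq H=\ba+b\bp'$ for some $(G,H)\in\mathcal R$ and $\bp'\in\Z^m$, and then
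$$\bq\,\frac{\bx G+H}{b}-\bp'-\by=\frac{(\bq\bx-\bp)G}{b}.$$
Now apply the homogeneous theorem to $\psi_0$. For almost every $\bx\in[0,1)^{nm}$ it provides solutions with infinitely many different $\bq$, and one pair $(G,H)$ serves infinitely many of them. For that pair, $(\bx G+H)/b\in F$. Thus the preimages of $F$ under finitely many invertible affine maps cover almost all of $[0,1)^{nm}$, so $F$ is not null.

\textit{Step 2. Full measure.} Since $b\by=\ba$, we have
$$\bq\bigl((b+1)\bx\bigr)-\bigl((b+1)\bp+\ba\bigr)-\by=(b+1)(\bq\bx-\bp-\by),$$
and so $(b+1)F\subseteq F$. Multiplication by the integer $b+1\geq2$ is an ergodic measure-preserving map of $\T^{nm}$. As $F$ is not null, it has full measure.
\end{proof}

\end{document}
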